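\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\title{Unsatisfiable CNF-formulas of minimum size\\ and the hardness of MAX-$(k,s)$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obse}[theo]{Observation}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{$(k,s)$-CNF} each clause involves $k$ distinct variables and no variable is used by more than $s$ clauses. We construct unsatisfiable $(k,s)$-CNFs with $(1+\varepsilon)2^k$ clauses for $s=O(\log\frac1\varepsilon\cdot\frac{2^k}{k})$, and with exactly $2^k$ clauses for $s=O(\log k\cdot\frac{2^k}{k})$. We deduce that once $s$ exceeds the Local Lemma bound by an unbounded factor, it is NP-hard to violate asymptotically fewer clauses than a random assignment does, even if the formula is satisfiable.
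\end{abstract}

\section{Optimal size and hardness with few occurrences}

\begin{theo}\label{theo:size}
Let $k\ge2$, and let $\log$ denote the binary logarithm.
\begin{itemize}
\item[(a)] For every integer $\ell\ge1$ there is an unsatisfiable $(k,288\ell\cdot\frac{2^k}{k})$-CNF with at most $(1+2e^{-\ell})2^k$ clauses.
\item[(b)] There is an unsatisfiable $(k,2^{19}\log k\cdot\frac{2^k}{k})$-CNF with exactly $2^k$ clauses.
\end{itemize}
\end{theo}

\begin{theo}\label{theo:hard}
Let $k$ be at least a sufficiently large absolute constant, and let
\begin{itemize}
\item[(a)] $s=300\ell\cdot\frac{2^k}{k}$ and $\eta=2e^{-\ell}+2^{-k/20}$ for an integer $\ell\ge1$, or
\item[(b)] $s=2^{20}\log k\cdot\frac{2^k}{k}$ and $\eta=2^{-k/20}$.
\end{itemize}
Then it is NP-hard to distinguish satisfiable $(k,s)$-CNFs from those in which every assignment violates at least a $(1-\eta)2^{-k}$ fraction of the clauses.
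\end{theo}

A random assignment violates a $2^{-k}$ fraction of the clauses in expectation. Hence an unsatisfiable formula needs $2^k$ clauses, and the main term $2^{-k}$ in Theorem~\ref{theo:hard} is best possible.

Kratochv\'il, Savick\'y and Tuza \cite{KST} proved that deciding satisfiability of $(k,s)$-CNFs changes from trivial to NP-complete at a threshold $s=f(k)\ge\lfloor\frac{2^k}{ek}\rfloor$. Gebauer \cite{Geb} showed that $f(k)=O(\frac{2^k}{k})$, using formulas with exponentially more than $2^k$ clauses, and Gebauer, Szab\'o and Tardos \cite{GST} obtained $f(k)=(\frac2e+o(1))\frac{2^k}{k}$. Berman, Karpinski and Scott \cite{BKS} showed that for $s>f(k)$ the maximization problem is hard to approximate within some constant factor. Optimal hardness is due to H\aa stad \cite{Has} for unbounded $s$; see Trevisan \cite{Tre} for large bounded $s$. We are not aware of an earlier optimal hardness result with $s=o(2^k)$.

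In the other direction, let $s=\lambda\frac{2^k}{k}$ with $\frac1e\le\lambda<1$. Harris and Srinivasan \cite{HS}, sharpening \cite{HSS}, give an efficient algorithm which violates an expected fraction of at most $\frac{1+\ln\lambda}{\lambda}2^{-k}$ of the clauses. So the random assignment can be beaten by a constant factor for every fixed $\lambda<1$. Theorem~\ref{theo:hard} shows that this is NP-hard for $\lambda\to\infty$, however slowly $\lambda$ grows. We do not know whether a bounded $\lambda$ suffices, nor whether the factor $\log k$ in Theorem~\ref{theo:size}(b) is needed.

Our construction uses the layered network of Benjamini, Schramm and Wilson \cite{BSW}, which was designed to evaluate a Boolean function while reading each bit with small probability. Lemma~\ref{lemm:sweep} is their estimate, with explicit constants. Their procedures may err or run for a long time on exceptional inputs, whereas we need a short violated clause for \emph{every} assignment. We supply these clauses by a recursion (Lemma~\ref{lemm:step}), in the spirit of the recursive covering codes of Krivelevich, Sudakov and Vu \cite{KSV}.

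\medskip\noindent
\emph{Proof of the theorems:} It is convenient to describe a clause by the partial assignment which violates it. We call a partial assignment $T$ a \emph{term}. Its \emph{length} $|T|$ is the number of variables it fixes, and its \emph{weight} is $2^{-|T|}$. The weight of a family of terms is the sum of their weights. The \emph{load} of a variable is the total weight of the terms which fix it. A family is
\begin{itemize}
\item a \emph{cover} if every assignment extends at least one of its terms, and
\item a \emph{partition} if every assignment extends exactly one of its terms.
\end{itemize}
A partition has weight $1$. A cover of weight $W$ in which all terms have length $k$ and all loads are at most $\delta$ is an unsatisfiable $(k,\delta2^k)$-CNF with $W2^k$ clauses. Both theorems rest on the following statement.

\begin{lemm}\label{lemm:key}
\mbox{}
\begin{itemize}
\item[(a)] For all integers $d\ge0$ and $\ell\ge1$ there is a cover of weight at most $1+2e^{-\ell}$ with lengths between $d+1$ and $12\ell\,2^d$ and with loads at most $12\cdot2^{-d}$.
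\item[(b)] For every integer $d\ge1$ there is a partition with lengths between $d+1$ and $2^{14}d\,2^d$ and with loads at most $12\cdot2^{-d}$.
\end{itemize}
\end{lemm}

We postpone its proof and derive the theorems from it. The lengths are made equal as follows.

\begin{obse}\label{obse:pad}
Let $q$ be a positive integer, and let $\cT$ be a family of weight at most $2$ whose terms have weight at most $1/q$.
\begin{itemize}
\item[(i)] $\cT$ can be divided into $q$ classes, each of weight at most $3/q$.
\item[(ii)] If all lengths are at most $k$, then the terms can be subdivided into terms of length exactly $k$ so that the old loads are unchanged and every new variable has load at most $3/q$.
\end{itemize}
\end{obse}

For (i), put the terms one by one into a currently lightest class. For (ii), give every class its own $k$ new variables, and replace $T$ by its $2^{k-|T|}$ extensions to the first $k-|T|$ variables of its class. This changes neither the total weight nor the number of terms that a given assignment extends.

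Consider Theorem~\ref{theo:size}(a). If $k<12\ell$ we take all $2^k$ clauses on $k$ variables. Otherwise let $d$ be maximal with $12\ell\,2^d\le k$, and apply Observation~\ref{obse:pad}(ii) with $q=2^d$ to the cover of Lemma~\ref{lemm:key}(a). All loads are at most $12\cdot2^{-d}<288\ell/k$.

In part (b) the formula with all $2^k$ clauses on $k$ variables settles the case $k<2^{15}$. For $k\ge2^{15}$ let $d\ge1$ be maximal with $2^{14}d\,2^d\le k$. Then $k<2^{15}(d+1)2^d\le2^{15}2^d\log k$. Subdividing the partition of Lemma~\ref{lemm:key}(b) gives a partition with all lengths equal to $k$ and all loads below $2^{19}\log k/k$. This proves Theorem~\ref{theo:size}.

For Theorem~\ref{theo:hard} we weaken one clause of a minimal unsatisfiable formula, as in the reductions of \cite{KST,BKS}, and amplify the gap with an expander. We use two known facts.
\begin{itemize}
\item (Feige \cite{Fei}.) For some constant $\gamma>0$ it is NP-hard to distinguish satisfiable $(3,5)$-CNFs from those in which every assignment violates at least a $\gamma$ fraction of the clauses.
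\item (Gabber and Galil, see \cite[Theorem 8.2]{HLW}.) For every perfect square $m$ there is an explicit $8$-regular multigraph on $m$ vertices whose nontrivial eigenvalues have absolute value at most $5\sqrt2$.
\end{itemize}
Let $\psi$ be a $(3,5)$-CNF with clauses $C_1,\dots,C_m$. By taking disjoint copies of $\psi$ we may assume that $m$ is a square. Put $j=\lfloor k/6\rfloor$, and let $G$ be the $j$-th power of the above multigraph on $\{1,\dots,m\}$. It has degree $D=8^j\le2^{k/2}$. By the expander mixing lemma, any two vertex sets $A,B$ with no edge between them satisfy
\begin{equation}\label{eq:mix}
|A|\,|B|\le(25/32)^j m^2 .
\end{equation}

Take the cover given by the relevant part of Theorem~\ref{theo:size} for $k-3$ in place of $k$, and delete terms until it is a minimal cover. Let $W$ be its weight and $\delta$ its maximum load. Choose one term $T$ and let $C$ be the corresponding clause. By minimality some assignment $\alpha$ extends $T$ and no other term. Subdivide all terms except $T$ to length $k$, using Observation~\ref{obse:pad}(ii) with $q=k$, and let $H$ be the resulting set of clauses. Then $H\wedge C$ is unsatisfiable, while every extension of $\alpha$ satisfies $H$.

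For $i=1,\dots,m$ let $(H^i,C^i)$ be a copy of $(H,C)$ on new variables, and define
\[
\Psi=\bigwedge_{i=1}^m\Bigl(H^i\wedge\bigwedge_{i'\text{ adjacent to }i}(C^i\vee C_{i'})\Bigr).
\]
For fixed $k$ this formula is computable in polynomial time. It has at most $m(W2^k+D)$ clauses, all of length $k$. A variable of $\psi$ occurs at most $5D$ times, and any other variable at most $\max\{\delta,3/k\}2^k+D$ times. So $\Psi$ is a $(k,s)$-CNF when $k$ is large.

If $\psi$ is satisfiable then so is $\Psi$: use an extension of $\alpha$ in every copy. Now suppose that every assignment violates at least $\gamma m$ clauses of $\psi$, and fix an assignment of $\Psi$. Let $B$ be the set of those $i'$ for which $C_{i'}$ is violated. By (\ref{eq:mix}), all but at most $(25/32)^jm/\gamma$ vertices $i$ have a neighbor $i'\in B$. For each such $i$, either a clause of $H^i$ or the clause $C^i\vee C_{i'}$ is violated. The fraction of violated clauses is therefore at least
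\[
\frac{1-(25/32)^j/\gamma}{W2^k+D}\ \ge\ \Bigl(1-(W-1)-2^{-k/2}-(25/32)^j/\gamma\Bigr)2^{-k}.
\]
For large $k$ we have $2^{-k/2}+(25/32)^j/\gamma\le2^{-k/20}$. Moreover $W-1\le2e^{-\ell}$ in case (a) and $W=1$ in case (b). This proves Theorem~\ref{theo:hard}. $\Box$

\medskip\noindent
\emph{Proof of Lemma \ref{lemm:key}:} Most assignments will be covered by a family $\cM$ with small loads. The others can be covered in $2^d$ different ways. Each way may use some variables heavily, but their average does not. We let a smaller cover, constructed before, decide which way is taken.

Let $d\ge1$, $V=\{0,1\}^d$ and $q=2^d$. A \emph{$(d,r,\varepsilon)$-module} consists of families of terms $\cM$ and $\cF_a$, $a\in V$, such that
\begin{itemize}
\item all lengths lie between $d+1$ and $r$,
\item $\cM\cup\cF_a$ is a cover for every $a$,
\item $\cM$ has weight at most $1$ and every $\cF_a$ has weight at most $\varepsilon$, and
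\item every variable has load at most $3/q$ in $\cM$, and its loads in the $q$ families $\cF_a$ sum to at most $3$.
\end{itemize}
The module is \emph{exact} if for every $a$ the families $\cM$ and $\cF_a$ are disjoint and together form a partition. We begin with the recursive step and then construct the modules.

\begin{lemm}\label{lemm:step}
Let $\cT$ be a cover of weight at most $2$ with lengths between $d$ and $r'$ and with loads at most $24/q$. If there is a $(d,r,\varepsilon)$-module with $\varepsilon\le\frac12$, then there is a cover $\cT'$ of weight at most $1+2\varepsilon$ with lengths between $d+1$ and $r'+r$ and with loads at most $12/q$. If $\cT$ is a partition and the module is exact, then $\cT'$ is a partition.
\end{lemm}

\noindent\emph{Proof:} Place the module on variables not used by $\cT$. By Observation~\ref{obse:pad}(i) we can divide $\cT$ into classes $\cT_a$, $a\in V$, of weight at most $3/q$. Set
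\[
\cT'=\cM\cup\{T\cup F:\ a\in V,\ T\in\cT_a,\ F\in\cF_a\}.
\]
Every assignment extends a term $T$ in some class $\cT_a$, and it also extends a term of $\cM\cup\cF_a$. So it extends a term of $\cT'$. If $\cT$ is a partition and the module is exact, both terms are unique, and $\cT'$ is a partition.

The bounds on the lengths are immediate, and the weight is at most $1+2\varepsilon$. The load of a variable of $\cT$ is multiplied by at most $\varepsilon\le\frac12$. A variable of the module has load at most $\frac3q+\frac3q\cdot3=\frac{12}q$. $\Box$

\medskip
Both modules live on the following network. Fix an integer $h>d$. The \emph{nodes} are the pairs $(t,v)\in\Z_h\times V$, and $t$ is called the \emph{layer} of $(t,v)$. Every node carries a variable $x_{t,v}$. Under an assignment $x$, the \emph{successor} of $(t,v_1\dots v_d)$ is
\[
(t+1,\ v_2\dots v_d\,x_{t,v}).
\]
A \emph{walk} moves from a node to its successor again and again. So after at least $d$ steps its position in a layer consists of the last $d$ bits it has read. Let $(0,\varphi(a))$ be the node reached from $(0,a)$ after $h$ steps. All probabilities below refer to a uniformly random assignment.

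A \emph{loop} is a closed walk of $h$ steps. The possible loops correspond to the $2^h$ cyclic words $b\in\{0,1\}^{\Z_h}$: the loop of $b$ visits the nodes $(t,b^{(t)})$, where $b^{(t)}=b_{t-d}\dots b_{t-1}$. It is present exactly if $x_{t,b^{(t)}}=b_t$ for all $t$. We call this term of length $h$ a \emph{loop term}. The loop terms have total weight $1$, and every variable has load exactly $1/q$ in them.

Each cyclic word $b$ also defines a symmetry of the network. It moves $(t,v)$ to $(t,v\oplus b^{(t)})$ and gives the variable there the value $x_{t,v}\oplus b_t$. This preserves the successor relation and the uniform distribution. These symmetries act transitively on each layer, and together with the rotation $(t,v)\mapsto(t+1,v)$ they act transitively on all nodes. In particular we get the following.

\begin{obse}\label{obse:uniform}
If $a\in V$ is uniformly random and independent of $x$, then after any fixed number of steps the walk from $(0,a)$ is uniformly distributed in its layer.
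\end{obse}

Finally, let $\rho_n$ be the probability that $n$ fair bits do not contain $d$ consecutive zeros. We have $\rho_d=1-\frac1q$. For $n>d$, the first such run ends at position $n$ exactly if there is none in the first $n-d-1$ bits and these are followed by a one and $d$ zeros. Hence $\rho_{n-1}-\rho_n=\rho_{n-d-1}/(2q)\ge\rho_{n-1}/(2q)$, which gives
\begin{equation}\label{eq:run}
\rho_n\le\Bigl(1-\frac1{2q}\Bigr)^{n-d+1}\qquad\text{for }n\ge d.
\end{equation}

\begin{lemm}\label{lemm:first}
For all integers $d,\ell\ge1$ there is a $(d,6\ell q,e^{-\ell})$-module.
\end{lemm}

\noindent\emph{Proof:} Take $h=3\ell q$ and let $\cM$ be the family of loop terms. For $a\in V$ consider the procedure which follows the walk from $(0,a)$ for two laps of $h$ steps each. The values it reads form a term, its \emph{transcript}, of length between $h$ and $2h$. The transcripts are the leaves of a decision tree, so they form a partition. Let $\cF_a$ consist of the transcripts with $\varphi(\varphi(a))\ne\varphi(a)$. For every other transcript the second lap is a loop. So $\cM\cup\cF_a$ is a cover.

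The load of a variable in $\cF_a$ is at most the probability that the procedure reads it. By Observation~\ref{obse:uniform} the average of this probability over $a$ is at most $2/q$. So the loads sum to at most $2$.

To bound the weight of $\cF_a$, condition on the first lap. If the two laps are at the same node after the same number of steps, they agree from then on, and $\varphi(\varphi(a))=\varphi(a)$. Until this happens the second lap reads fresh fair bits. It does happen as soon as $d$ consecutive bits equal the corresponding bits of the first lap. So the weight of $\cF_a$ is at most $\rho_h$. Since $h-d+1\ge2\ell q$, (\ref{eq:run}) gives $\rho_h\le e^{-\ell}$. $\Box$

\medskip
This module is not exact, since an assignment may contain several loops. For an exact module each term of $\cM$ has to certify that its loop is the only one. The \emph{sweep} from layer $\tau$ starts with the set $S_0$ of all $q$ nodes of that layer. Given $S_i$, it
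\begin{itemize}
\item stops and \emph{succeeds} if $|S_i|=1$,
\item otherwise stops and \emph{fails} if $|S_0|+\dots+|S_i|>h$,
\item otherwise reads the variables of $S_i$ and continues with the set $S_{i+1}$ of successors of nodes of $S_i$.
\end{itemize}
A sweep reads at most $h$ variables, and they lie in at most $h/2$ layers.

\begin{lemm}\label{lemm:sweep}
If $h\ge960dq$, then the sweep from any given layer fails with probability at most $\frac12$.
\end{lemm}

\noindent\emph{Proof:} We follow the argument of \cite{BSW}. The sweep never reads a layer twice, so we may continue it without the failure rule through infinitely many fresh layers. Let $Z$ be the sum of those $|S_i|$ which exceed $1$. The sweep fails exactly if $Z>h$, so by Markov's inequality it is enough to prove $\E Z\le480dq$.

We divide the process into phases. A phase which begins with $n\ge2$ nodes lasts $d+u-1$ steps, where $u=\lfloor q/n\rfloor\ge q/(2n)$. It contributes at most $dn+q$ to $Z$. We claim that the number $n'$ of nodes at its end satisfies
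\begin{equation}\label{eq:drop}
\E[n-n']\ge n/240.
\end{equation}
Number the $n$ walks and give each a private sequence of $d+u-1$ fair bits. In each step, set the variable at an occupied node to the current private bit of the lowest-numbered walk there. This generates the right distribution. Call a walk \emph{absorbed} once it has met a lower-numbered one. Exactly $n-n'$ walks are absorbed, and the others follow their private bits throughout.

Call two walks \emph{linked} if their private sequences agree in $d$ consecutive positions. Then at least one of them is absorbed. The probability $p$ that two given walks are linked is at most $u/q\le1/n$, and by (\ref{eq:run})
\[
p\ge1-\Bigl(1-\frac1{2q}\Bigr)^u\ge\frac u{4q}\ge\frac1{8n}.
\]
Given the sequences of two walks, each further walk is linked to one of them with probability at most $2/n$, independently of the others. So with probability at least $p(1-\frac2n)^{n-2}\ge pe^{-2}$ the two are linked to each other and to no third walk. (For $n=2$ the power is an empty product.) Pairs with this property are disjoint. Therefore $\E[n-n']\ge\binom n2\frac{e^{-2}}{8n}\ge\frac n{240}$, which is (\ref{eq:drop}).

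Let $U(n)=240(dn+q\ln n)$. Then $U(n)-U(n')\ge240(d+\frac qn)(n-n')$. By (\ref{eq:drop}) the expected decrease of $U$ in a phase is at least $dn+q$, which bounds the contribution of that phase to $Z$. Summing over the phases gives $\E Z\le U(q)\le480dq$. $\Box$

\medskip
A sweep reads its first layer completely. To keep the loads small we let the loop choose this layer.

\begin{lemm}\label{lemm:second}
For every integer $d\ge1$ there is an exact $(d,2^{13}dq,\frac12)$-module.
\end{lemm}

\noindent\emph{Proof:} Let $h$ be the power of two with $2^{10}dq\le h<2^{11}dq$. For each $v\in V$ add $\log h$ new variables, which encode a layer $\tau(v)\in\Z_h$, the \emph{pointer} of $v$. We first prove:
\begin{itemize}
\item[$(*)$] If the sweep from some layer succeeds, then there is exactly one loop, and for every $a\in V$ its node in layer $0$ is $(0,\varphi(\varphi(a)))$.
\end{itemize}
Suppose that the sweep from $\tau$ ends with $S_i=\{z\}$, where $1\le i\le h/2$. Any walk is at $z$ exactly $i$ steps after a visit to layer $\tau$. The walk from $z$ visits layer $\tau$ after $h-i$ steps, so it returns to $z$ after $h$ steps and forms a loop. Every loop visits layer $\tau$, hence contains $z$, hence equals this loop. The walk from $(0,a)$ reaches $z$ in fewer than $2h$ steps and then stays on the loop. This proves $(*)$.

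Call an assignment \emph{good} if it contains a loop, through $(0,v)$ say, such that the sweep from $\tau(v)$ succeeds. By $(*)$ the loop is unique. The \emph{certificate} of a good assignment is its restriction to the variables of the loop, the pointer of $v$, and the variables read by this sweep. Let $\cM$ be the set of all certificates. Any assignment extending a certificate contains the same loop and has the same pointer $\tau(v)$ and the same successful sweep. So it is good, and by $(*)$ it has the same certificate. Consequently a good assignment extends exactly one term of $\cM$, and any other assignment extends none. In particular $\cM$ has weight at most $1$.

For $a\in V$ let $P_a$ be the following procedure: walk $2h$ steps from $(0,a)$, read the pointer of $v=\varphi(\varphi(a))$, run the sweep from $\tau(v)$, and accept if it succeeds. By $(*)$, $P_a$ accepts exactly the good assignments. Let $\cF_a$ consist of the transcripts of the rejecting runs of $P_a$. Then $\cM$ and $\cF_a$ are disjoint and together form a partition. All lengths lie between $h$ and $3h+\log h\le2^{13}dq$.

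The value $v=\varphi(\varphi(a))$ depends only on $a$ and $x$. So $P_a$ starts its sweep at a uniformly random layer which is independent of $x$. By Lemma~\ref{lemm:sweep} the weight of $\cF_a$ is at most $\frac12$. By the symmetries of the network, this sweep reads each of the $hq$ node variables with the same probability. As it reads at most $h$ of them, this probability is at most $1/q$.

Now choose $a$ uniformly at random. By Observation~\ref{obse:uniform}, $P_a$ reads a given node variable with probability at most $2/q+1/q$, and a given pointer variable with probability $1/q$. So the loads in the families $\cF_a$ sum to at most $3$.

A node variable belongs to the certificate only if it lies on a loop or is read by the sweep of $P_a$. Each of these events has probability at most $1/q$. The pointer of $v$ belongs to the certificate only if $(0,v)$ lies on a loop, which also has probability at most $1/q$. So all loads in $\cM$ are at most $2/q$. $\Box$

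\medskip
We can now finish the proof of Lemma~\ref{lemm:key}. For $d=0$ take the partition formed by the two values of a single variable. Then apply Lemma~\ref{lemm:step} for $d=1,2,\dots$ in turn. The conclusion of each step is the hypothesis of the next.

With the modules of Lemma~\ref{lemm:first} we get covers of weight at most $1+2e^{-\ell}$ whose lengths are at most $1+6\ell\sum_{i=1}^d2^i\le12\ell\,2^d$. With the modules of Lemma~\ref{lemm:second} we get partitions whose lengths are at most $1+2^{13}\sum_{i=1}^di\,2^i\le2^{14}d\,2^d$. In both cases the lengths are at least $d+1$ and the loads are at most $12\cdot2^{-d}$. $\Box$

\end{document}
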